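\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Q}{\mathcal Q}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\band}{band}
\title{The Ramsey number of the diamond versus a Boolean lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent Let $R(\Q_2,\Q_n)$ be the least $N$ for which every blue-red coloring of the subsets of $[N]$ contains a blue induced diamond $\Q_2$ or a red induced Boolean lattice $\Q_n$. Gr\'osz, Methuku and Tompkins proved that $R(\Q_2,\Q_n)\le n+(2+o(1))n/\log_2n$, and Axenovich and Winter proved a lower bound of the same form with the constant $1/15$. We show that, for large $n$,
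\[
n+(1-o(1))\frac{n}{\log_2n}\le R(\Q_2,\Q_n)\le n+1.243\,\frac{n}{\log_2n}.
\]
\end{abstract}

\section{Introduction}

\textbf{Background and definitions.} Ramsey theory for posets asks how large a Boolean lattice must be before every coloring of it contains a prescribed monochromatic poset. We write $\Q_n$ for the family of all subsets of $[n]=\{1,\dots,n\}$, ordered by inclusion. The poset $\Q_2$ is called the \emph{diamond}. A map $f$ between posets is \emph{order-preserving} if $x\le y$ implies $f(x)\le f(y)$; it need not be injective. If the converse implication holds too, then $f$ is an \emph{embedding}, and its image is an \emph{induced copy} of its domain. The \emph{poset Ramsey number} $R(P_1,P_2)$, introduced by Axenovich and Walzer~\cite{AWa}, is the least $N$ for which every blue-red coloring of $\Q_N$ has a blue induced copy of $P_1$ or a red induced copy of $P_2$. All logarithms are binary.

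\textbf{Earlier bounds.} In the diagonal case, Axenovich and Winter~\cite{AWdiag} proved $R(\Q_n,\Q_n)\le n^2-(1-o(1))n\log n$, and Gajdzica, Hodor and Micek~\cite{GHM} recently proved $R(\Q_n,\Q_n)\ge n^{3/2-o(1)}$.

The first nontrivial off-diagonal case is $R(\Q_2,\Q_n)$. The upper bound $2n+2$ of~\cite{AWa} was lowered to $\frac53n+2$ by Lu and Thompson~\cite{LT}, and then to $n+(2+o(1))n/\log n$ by Gr\'osz, Methuku and Tompkins~\cite{GMT}. Axenovich and Winter~\cite{AWV} showed that the second term has the right order: $R(\Q_2,\Q_n)\ge n+n/(15\log n)$ for large $n$. They also obtained the upper bound $n+(1+o(1))n/\log n$ when the diamond is replaced by the $\Lambda$-shaped or the N-shaped poset~\cite{AWV,AWN}. Winter's thesis~\cite{W} surveys the area.

The proof in~\cite{GMT} shows that a coloring of $\Q_{n+k}$ with no red $\Q_n$ has $k!$ blue chains, and that these have distinct pairs of ends if there is no blue diamond. Since the two ends of a chain are nested, the same argument yields the constant $\log 3=1.584\ldots$ in place of $2$.

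\textbf{New bounds.} Our main result goes below what this count of chains gives. Put
\[
c_0=\frac45+\frac25\log\Bigl(1+\frac2{\sqrt3}\Bigr)=1.24299\ldots.
\]

\begin{thm}\label{thm:upper}
If $c>c_0$ and $n$ is sufficiently large, then
\[
R(\Q_2,\Q_n)\le n+c\,\frac{n}{\log n}.
\]
\end{thm}

A short refinement of the construction in~\cite{AWV} shows that the constant cannot be taken below $1$.

\begin{thm}\label{thm:lower}
If $0<c<1$ and $n$ is sufficiently large, then $R(\Q_2,\Q_n)\ge n+cn/\log n$.
\end{thm}

We do not determine the optimal constant, which therefore lies between $1$ and $1.243$. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

The upper bound starts from the chain argument of~\cite{GMT} and the description of red cubes by order-preserving maps in~\cite{AWN}. The random functions that we use are a form of Broder's min-wise hashing~\cite{Br}. They are close to Talagrand's random monotone formulas~\cite{Ta}, which were used for lower bounds in~\cite{GHM}.

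\section{Upper bound: Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Fix $c$ with $c_0<c<2$ and a sufficiently small $\delta\in(0,1/100)$, and let $N$ be large. Consider a coloring of $\Q_N$ whose blue family $\B$ has no induced diamond. It suffices to find a red induced Boolean lattice of dimension $N-(c+o(1))N/\log N$. We use the hypothesis in the following form:
\begin{equation}\label{eq:chain}
\text{the blue sets between two blue sets form a chain, of at most $N+1$ sets.}
\end{equation}

\emph{Outline of the proof.} We set aside about $cN/\log N$ elements. An order-preserving map $\psi$ prescribes, for each blue set, which of them it should contain. A few further elements serve as a clock. We are done if no blue chain that runs through all times obeys $\psi$.

An element is prescribed for $B$ once the time, plus a random increasing function $h(B)$ of size about $\sqrt N$, passes a random threshold. A given chain obeys this rule with probability about $1/N$. One factor $N^{-1/2}$ comes from the threshold and can be shared by many chains. The other comes from $h$, and chains that are far apart pay it separately.

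Where few obedient chains are expected to arrive, we arrange that they hardly ever merge. They then form trees, and each tree can be given its own rule. A suitable rule destroys the tree unless it branches by a factor of about $N$ per element. The same holds upside down. A surviving chain therefore has three stages: it branches downwards at the full rate, then it passes through sets where many obedient chains meet, and finally it branches upwards at the full rate. For $c>c_0$ there is no room for this in $\Q_N$.

\subsection{Reduction to chains}

Let
\begin{gather*}
q=\lfloor N^\delta\rfloor,\qquad w=\Bigl\lfloor\frac{cN}{q\log N}\Bigr\rfloor,\qquad k=qw,\qquad w'=\Bigl\lfloor\frac w{\log N}\Bigr\rfloor,\\
s=\lfloor N/q^2\rfloor,\qquad T=qs,\qquad \ell=\lfloor N/q^3\rfloor,\qquad p=q^{24}/\sqrt N,\qquad M=N^{(1-50\delta)w}.
\end{gather*}
Choose pairwise disjoint subsets $Z=\{z_1,\dots,z_T\}$ and $Y_j,Y_j^+,Y_j^-$ $(j\in[q])$ of $[N]$, with $|Y_j|=w$ and $|Y_j^\pm|=w'$. Let $Y,Y^+,Y^-$ be the respective unions over $j$, and let $W=Y\cup Y^+\cup Y^-$. Then $|W\cup Z|=(c+o(1))N/\log N$.

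For $0\le i\le T$ let $\F_i=\{B\in\B:B\cap Z=\{z_1,\dots,z_i\}\}$, and let $\F=\bigcup_i\F_i$. A set $B\in\F_i$ has \emph{time} $t(B)=i$. A \emph{trail} is a chain in $\F$ whose sets have consecutive times, and it is \emph{full} if it runs from time $0$ to time $T$. Its set of time $i$ is denoted by $B_i$. Given $\psi\colon\F\to2^W$, a trail is \emph{obedient} if $\psi(B)=B\cap W$ for all its sets $B$.

The following lemma combines the ideas from~\cite{GMT} and~\cite{AWN} mentioned above.

\begin{lem}\label{lem:reduction}
If some order-preserving $\psi\colon\F\to2^W$ has no obedient full trail, then there is a red induced copy of $\Q_{N-|W\cup Z|}$.
\end{lem}

\begin{proof}
For $A\subseteq[N]$, let $\alpha(A)$ be the largest number of sets in an obedient trail that starts at time $0$ and consists of subsets of $A$, or $0$ if there is no such trail. Then $\alpha(A)\le T$. The map
\[
\Psi(A)=\{z_1,\dots,z_{\alpha(A)}\}\cup\bigcup_{B\in\F,\ B\subseteq A}\psi(B)
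\]
is order-preserving. If a blue set $A$ satisfied $\Psi(A)=A\cap(W\cup Z)$, then we would have $A\in\F_{\alpha(A)}$ and $\psi(A)=A\cap W$, so $A$ would extend the trail defining $\alpha(A)$. Hence all solutions of this equation are red.

For $A$ disjoint from $W\cup Z$, iterate $S\mapsto\Psi(A\cup S)$, starting from $\emptyset$. The iterates increase to a fixed point $S(A)$, and $S(A)$ is order-preserving in $A$. Thus $A\mapsto A\cup S(A)$ is an embedding with red image.
\end{proof}

We need some more notation. \emph{Window} $j$ is the time interval $[(j-1)s,js]$. Give each element $y$ of $Y_j$, $Y_j^+$ and $Y_j^-$ an integer \emph{target} $\tau_y$ in the middle third of window $j$, spreading each of the three sets as evenly as possible. Each integer is then the target of $O(w/s)$ elements of $Y_j$ and of $O(w'/s)$ elements of $Y_j^\pm$.

Two sets are \emph{near} if their symmetric difference has size at most $N/q^4$. Let $g=\lceil\log^3N\rceil$ and $\band(B)=\lfloor g|B|/(N+1)\rfloor$. A set has only $2^{o(k)}$ subsets and supersets in its own band.

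Let $D_x(B)$ be the number of blue subsets of $B$ of size $x$, and let $U_x(B)$ be the number of blue supersets of $B$ of size $N-x$. By~\eqref{eq:chain} and double counting, every $A\in\B$ satisfies
\begin{equation}\label{eq:double}
\sum_{B\in\B,\ B\subseteq A}D_x(B)\le(N+1)D_x(A),\qquad
\sum_{B\in\B,\ B\supseteq A}U_x(B)\le(N+1)U_x(A).
\end{equation}

\subsection{Random rules}

Fix a set $E$ of $N$ dummy elements, and let $\Omega(B)$ be the set of all sequences of length $q^9$ with entries in $B\cup E$. We call the integers $r\in[N]$ \emph{rules}. For each $y\in Y$ and each rule $r$, choose the following, all independently:
\begin{itemize}
\item a \emph{threshold} $\theta_{y,r}$, uniform in $(\tau_y-\ell,\tau_y]$;
\item for each $\omega\in\Omega([N])$, an exponential variable $G_{y,r,\omega}$ of mean $1$, conditioned to be at most $q^{10}$.
\end{itemize}
Put
\[
h_{y,r}(B)=\sqrt N\max_{\omega\in\Omega(B)}G_{y,r,\omega}.
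\]
This function is order-preserving and takes values in $[0,\rho]$, where $\rho=q^{10}\sqrt N=o(\ell)$.

A \emph{move} in window $j$ is a quadruple $(B,B',r,S)$, where $B\subset B'$ are sets of $\F$ with consecutive times $i-1,i$ in window $j$, $r$ is a rule, and $S\subseteq Y_j\cap(B'\setminus B)$. We require that $S=\emptyset$ if $|B'\setminus B|>q^{14}\sqrt N$. The move is
\begin{itemize}
\item \emph{aligned} if $\theta_{y,r}+\ell\mathbb Z$ meets $(i-1,\,i+\rho]$ for every $y\in S$;
\item \emph{realized} if $\theta_{y,r}+\ell\mathbb Z$ meets $\bigl(i-1+h_{y,r}(B),\,i+h_{y,r}(B')\bigr]$ for every $y\in S$.
\end{itemize}
Realized moves are aligned, and alignment depends only on the thresholds.

A \emph{path} is a trail each of whose steps has been made into a move. It is aligned or realized if all its moves are. Its \emph{value} is the sum of $|S|$ over its moves, which is at most $k$. As $(\rho+1)/\ell\le p$, a path of value $v$ is aligned with probability at most $p^v$. By~\eqref{eq:chain}, the number of paths with given first and last sets is at most $(N+1)^TN^T2^k\le4^k$. For paths across one window, the same count gives $4^w$.

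\begin{claim}\label{cl:indep}
Fix the thresholds, and let $m=q^4$. Take at most $m$ aligned paths of total value $v$ such that no set of one path is near a set of another. Then all of them are realized with probability at most $p^v$.
\end{claim}

\begin{proof}
Different pairs $(y,r)$ use independent variables, so fix one pair and drop it from the notation. Let $(B_a,B_a')$, $a\in[m']$, be the steps of those moves that have rule $r$ and $y\in S$, numbered so that $|B_a'|$ is nondecreasing. They lie on different paths. We may assume $m'\ge1$, and we must bound by $p^{m'}$ the probability that all of them satisfy the condition on $y$.

The interval in the definition of alignment contains exactly one point of $\theta+\ell\mathbb Z$. So the condition at step $a$ implies that $h(B_a)\ne h(B_a')$ or $h(B_a')\in I_a$, for a fixed interval $I_a$ of length $1$.

For $b<a$ we have $|B_a'\setminus B_b'|\ge N/(2q^4)$. Hence the proportion of $\Omega(B_a')$ that lies in $\Omega(B_b')$ is at most $(1-1/(4q^4))^{q^9}\le e^{-q^5/4}$. Let $\Omega_a=\Omega(B_a')\setminus\bigcup_{b<a}\Omega(B_b')$. Outside an event of probability at most $m^2e^{-q^5/4}\le N^{-m}$, the maximum of $G$ over each $\Omega(B_a')$ is attained in $\Omega_a$.

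In that case, the condition at step $a$ implies that the maximum of $\sqrt N G$ over $\Omega_a$ is attained outside $\Omega(B_a)$ or lies in $I_a$. These events are independent, because the sets $\Omega_a$ are disjoint. The first alternative has probability at most $2q^9|B_a'\setminus B_a|/N\le2q^{23}/\sqrt N$. The second has probability at most $2/\sqrt N$, since the maximum of $n\le(2N)^{q^9}$ of the variables $G$ has density
\[
ne^{-x}(1-e^{-x})^{n-1}\bigl(1-e^{-q^{10}}\bigr)^{-n}\le2
\]
on its support. The required probability is thus at most $(p/2)^{m'}+N^{-m}\le p^{m'}$.
\end{proof}

\subsection{The main lemma}

The \emph{state} of a path at time $i$ is the pair $(B_i,v)$, where $v$ is the value of the path up to time $i$. A \emph{forward type} $\Gamma$ consists of a starting time and, for each time from then on, a set of allowed states. A path has type $\Gamma$ if it starts at that time and all its states are allowed. The \emph{weight} of a state is
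\[
P_\Gamma(B,v)=p^v\cdot\#\{\text{aligned paths of type $\Gamma$ that end in the state }(B,v)\}.
\]
The first state of a path of type $\Gamma$ has weight $1$. \emph{Backward types} and their weights are defined in the same way, reading paths from their last set downwards.

``With high probability'' means with probability tending to $1$ as $N\to\infty$.

\begin{lem}\label{lem:main}
Suppose that at most $N^6$ forward types and at most $N^6$ backward types are given, depending only on the thresholds. With high probability there is an order-preserving $\psi\colon\F\to2^W$ such that every obedient full trail $B_0,\dots,B_T$ can be made into a realized path $\pi$ with the following properties.
\begin{itemize}
\item[\textbf{P1.}] The value of $\pi$ in each window is at least $(1-\delta)w$.
\item[\textbf{P2.}] For all but $O(\log^4N)$ windows $j$, if $0<U_x(B_{(j-1)s})\le M\,U_x(B_{js})$ for some $x$, then every part of $\pi$ that ends at time $(j-1)s$ and has a given forward type has weight more than $4^{-k}$ at that time.
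\item[\textbf{P3.}] For all but $O(\log^4N)$ windows $j$, if $0<D_x(B_{js})\le M\,D_x(B_{(j-1)s})$ for some $x$, then every part of $\pi$ that begins at time $js$ and has a given backward type has weight more than $4^{-k}$ at that time.
\end{itemize}
\end{lem}

Before proving the lemma, we deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We use the following types, for all integers $0\le j\le q$, $0\le x,x',e\le N$ and $0\le v,v'\le k$. States are unrestricted except as specified.
\begin{itemize}
\item[(i)] Forward: start at time $js$ in a set with $D_x\ge2^e$.
\item[(ii)] Backward: end at time $js$ in a set with $U_{x'}\ge2^e$.
\item[(iii)] Backward: end at time $T$ in a set of size $N-x'$.
\item[(iv)] Forward: start at time $0$ in a set of size $x$, and at time $js$ have a state $(B,v)$ such that $(B,v')$ has weight more than $4^{-k}$ for type (iii) with parameter $x'$.
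\end{itemize}
Let $V(x,x')=\binom Nx\binom{N-x}{x'}$. The expected number of aligned full paths of value $v$ whose ends have sizes $x$ and $N-x'$ is at most $4^kp^vV(x,x')$. By Markov's inequality, with high probability their number is at most
\begin{equation}\label{eq:total}
8^kp^vV(x,x')
\end{equation}
for all $v,x,x'$. Fix an outcome for which this and Lemma~\ref{lem:main} hold. By Lemma~\ref{lem:reduction}, it is enough to rule out an obedient full trail $B_0,\dots,B_T$.

Suppose that there is one, with path $\pi$. Put $x=|B_0|$, $x'=N-|B_T|$, $V=V(x,x')$ and
\[
d_j=\log D_x(B_{js}),\qquad u_j=\log U_{x'}(B_{js}),\qquad \mu=w\log N.
\]
Then $d_j$ increases from $0$, $u_j$ decreases to $0$, and $q\mu=(c-o(1))N$. We write $\gtrsim$ for an inequality that holds up to an additive error $O(\delta N)$, with an absolute implied constant. Note that $k=o(N)$ and $\log(1/p)\ge(\frac12-24\delta)\log N$.

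Ignore the $o(q)$ exceptional windows of P2 and P3. Among the others, let $a$ be the first with $d_a-d_{a-1}\le\log M$, and let $b+1$ be the last with $u_b-u_{b+1}\le\log M$. If there is no such window, put $a=q$ or $b=0$, respectively. Then
\begin{equation}\label{eq:outer}
d_j\gtrsim j\mu\quad(j\le a),\qquad u_j\gtrsim(q-j)\mu\quad(j\ge b).
\end{equation}
If $b\le a$, then $N\ge d_a+u_a\gtrsim cN$, which is false for small $\delta$. So $a<b$, and we may apply P2 at time $bs$ and P3 at time $as$. These two times cut $\pi$ into three parts, with values $v_1,v_2,v_3$ from bottom to top.

The middle part has type (i) with $j=a$ and $e=\lfloor d_a\rfloor$. By~\eqref{eq:double}, at most $2(N+1)2^{d_b-d_a}$ blue subsets of $B_{bs}$ have $D_x\ge2^e$. So P2 gives
\[
4^{-k}<p^{v_2}\cdot2(N+1)2^{d_b-d_a}\cdot4^k.
\]
Type (ii) and P3 give the same inequality with $u_a-u_b$ in place of $d_b-d_a$. By P1, it follows that
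\begin{equation}\label{eq:middle}
d_b-d_a\gtrsim\tfrac12(b-a)\mu,\qquad u_a-u_b\gtrsim\tfrac12(b-a)\mu.
\end{equation}

Next, P3 for type (iii) shows that the part of $\pi$ up to time $bs$ has type (iv), with $j=a$, $v=v_1$ and $v'=v_2+v_3$. By P2, more than $4^{-k}p^{-v_1-v_2}$ aligned paths of this type end in the state $(B_{bs},v_1+v_2)$. They have more than $16^{-k}p^{-v_1-v_2}$ distinct initial parts up to time $as$. By the definition of type (iv), each initial part extends in more than $4^{-k}p^{-v_2-v_3}$ ways to an aligned full path of value $v_1+v_2+v_3$ that ends in a set of size $N-x'$. Comparing with~\eqref{eq:total}, we get $V>2^{-9k}p^{-2(v_1+v_2+v_3)-v_2}$. By P1,
\begin{equation}\label{eq:volume}
\log V\gtrsim q\mu+\tfrac12(b-a)\mu.
\end{equation}
Adding up \eqref{eq:outer}, \eqref{eq:middle} and~\eqref{eq:volume}, we obtain
\begin{equation}\label{eq:sum}
(2d_b+u_b)+(2u_a+d_a)+2\log V\gtrsim\bigl(3a+3(q-b)+3(b-a)+2q\bigr)\mu\gtrsim5cN.
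\end{equation}

On the other hand, $d_b\le|B_{bs}|$, and $\binom n{x'}3^{x'}\le4^n$ gives $u_b\le2(N-|B_{bs}|)-x'\log3$. Hence $2d_b+u_b\le2N-x'\log3$. In the same way, $2u_a+d_a\le2N-x\log3$. Finally, the multinomial theorem gives $3^{-(x+x')/2}V\le(1+2/\sqrt3)^N$. So the left side of~\eqref{eq:sum} is at most
\[
4N+2N\log(1+2/\sqrt3)=5c_0N.
\]
Since $c>c_0$, this is a contradiction when $\delta$ is small enough.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}

Much of the proof has a mirror image, obtained by reversing inclusions and time. We write out the forward version. The tools it uses, namely \eqref{eq:chain}, \eqref{eq:double} and Claim~\ref{cl:indep}, are symmetric.

\textbf{Step 1: two typical properties.} For a given time $i$, rule $r$ and window $j$, the number of $y\in Y_j$ for which $\theta_{y,r}+\ell\mathbb Z$ meets $(i-1,i+\rho]$ is binomial with mean $w(\rho+1)/\ell=o(q^{12}\sqrt N)$. By Chernoff's bound, with high probability
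\begin{equation}\label{eq:spread}
\text{all these numbers are at most }q^{12}\sqrt N.
\end{equation}

Call a rule $r$ \emph{up-bad} for $A\in\F_{(j-1)s}$ if there is a realized path from $A$ to some $A'\in\F_{js}$ that uses only the rule $r$, has value at least $(1-\delta)w$, and satisfies $0<U_x(A)\le M\,U_x(A')$ for some $x$. By~\eqref{eq:double}, there are at most $(N+1)^2M$ candidates for $A'$. A path of value $v$ is aligned with probability at most $p^v$, so by Claim~\ref{cl:indep} it is realized with probability at most $p^{2v}$. Hence $r$ is up-bad for $A$ with probability at most
\[
(N+1)^2M\,4^wp^{2(1-\delta)w}\le(N+1)^2(4N^{-\delta})^w=o(1).
\]
These events are independent for different rules, so the probability that at least $N/2$ rules are up-bad for $A$ is at most $2^No(1)^{N/2}=o(2^{-N})$. Define \emph{down-bad} rules for sets of $\F_{js}$ by the mirror image, using $D_x$. With high probability,
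\begin{equation}\label{eq:bad}
\text{every set has fewer than $N/2$ up-bad rules and fewer than $N/2$ down-bad rules.}
\end{equation}

\textbf{Step 2: few realized paths reach states of small weight.} Fix thresholds that satisfy~\eqref{eq:spread}. This fixes the types and the weights. If an aligned path of forward type $\Gamma$ ends in a state of weight less than $1$, its \emph{tail} is its part from the last state of weight at least $1$ onwards, recorded together with its states. Every initial part of a tail with at least one move is again a tail.

A path with a given tail is obtained by preceding the tail with any aligned path of type $\Gamma$ that ends in its first state. That state has weight at least $1$. Therefore, whenever $P_\Gamma(B,v)<1$,
\begin{equation}\label{eq:tails}
\sum_{\text{tails ending in }(B,v)}p^{\,\text{value of the tail}}\le P_\Gamma(B,v).
\end{equation}

For $B\in\F$, a \emph{$B$-tail} is a tail whose last state has weight at most $2^{-k}$ and whose last set is a subset of $B$ in the band of $B$. Let $\T(B)$ be the family of all sets that lie on realized $B$-tails of the given forward types.

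\begin{claim}\label{cl:tails}
With high probability, $|\T(B)|<2^\ell$ for all $B\in\F$.
\end{claim}

\begin{proof}
Fix $B$ and a type, and let $X$ be the number of first sets of realized $B$-tails. We estimate $\mathbb EX^m$ for $m=q^4$.

Given an $m$-tuple of such first sets, choose a realized $B$-tail from each. Process these in order, and cut each one off at its first set, if any, that is near a set of an earlier piece. The resulting $m$ pieces determine the tuple. Each piece is one of the following:
\begin{itemize}
\item[(a)] a $B$-tail with no set near an earlier piece;
\item[(b)] a single set near an earlier piece;
\item[(c)] a tail whose last set, and no other, is near an earlier piece.
\end{itemize}
Discard the pieces of kind (b) and the last move of each piece of kind (c). Claim~\ref{cl:indep} applies to what remains. So a fixed sequence of pieces is realized with probability at most $\prod p^{v}$, where $v$ runs over the remaining values of the pieces.

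We sum $p^v$ over the choices of one piece, given the earlier ones. By~\eqref{eq:tails}, kind (a) contributes at most $2^{o(k)}(k+1)2^{-k}\le1$. At most $m(T+1)(N+1)^{N/q^4}=2^{o(\ell)}$ sets are near an earlier piece. Each of them contributes at most $1$ for kind (b). For kind (c) it contributes at most $(k+1)p^{-q^{12}\sqrt N}=2^{o(\ell)}$, by \eqref{eq:tails} and~\eqref{eq:spread}. Hence $\mathbb EX^m\le2^{o(\ell m)}$.

It follows that $\mathbb P(X\ge2^{\ell/2})\le2^{-\ell m/3}$. As $\ell m\ge qN/2$, we may take a union bound over all $B$ and all types. Every set of $\T(B)$ lies between a first set and $B$, so~\eqref{eq:chain} gives $|\T(B)|\le N^6(N+1)2^{\ell/2}<2^\ell$.
\end{proof}

From now on, fix an outcome that satisfies \eqref{eq:spread}, \eqref{eq:bad}, Claim~\ref{cl:tails} and its mirror image. We construct $\psi$ for this outcome.

\textbf{Step 3: the map on $Y^+$ and $Y^-$.} Call a set \emph{rare} if it is the last set of a realized path of a given forward type whose last state has weight at most $2^{-k}$. For $B\in\F$, let $\A_j(B)$ be the family of rare subsets of $B$ that have time $(j-1)s$ and lie in the band of $B$. Then $\A_j(B)\subseteq\T(B)$. Put
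\[
e_j(B)=\lceil\log(|\A_j(B)|+1)\rceil\le\ell,\qquad \lambda_j(B)=(\ell+1)\band(B)+e_j(B).
\]
The function $\lambda_j$ is order-preserving and is $o(s)$. If $B\subseteq B'$ and $\lambda_j(B)=\lambda_j(B')$, then $e_j(B)=e_j(B')$ and $\A_j(B)\subseteq\A_j(B')$.

Mark each triple $(y,A,e)$ with $y\in Y^+$, $A\in\F$ and $e\in[\ell]$ independently with probability $2^{-e-1}$. For $y\in Y_j^+$, let $\xi_y(B)=1$ if $(y,A,e_j(B))$ is marked for some $A\in\A_j(B)$, and let $\xi_y(B)=0$ otherwise. Then $\lambda_j+\xi_y$ is order-preserving. We declare that
\[
y\in\psi(B)\iff t(B)+\lambda_j(B)+\xi_y(B)>\tau_y.
\]
A trail \emph{passes} if $\psi(B)\cap Y^+=B\cap Y^+$ for all its sets.

Consider a trail across window $j$ that starts in a rare set and stays in one band. For each of its sets $B$, the family $\A_j(B)$ is nonempty, so $2^{e_j(B)-1}\le|\A_j(B)|<2^{e_j(B)}$. Hence $\xi_y(B)$ takes either value with probability at most $\max(1/2,\exp(-1/4))<4/5$.

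Along the trail, $t+\lambda_j$ increases strictly, crosses the middle third of the window, and skips at most $\ell$ integers. So for all but $O(\ell w'/s)=o(w')$ elements $y\in Y_j^+$, some set $B$ of the trail has $t(B)+\lambda_j(B)=\tau_y$. Passing then prescribes the value of $\xi_y(B)$. We conclude:
\begin{equation}\label{eq:test}
\parbox{0.85\linewidth}{such a trail passes only on an event of probability at most $(4/5)^{w'/2}$, which depends only on the marks $(y,A,e)$ with $y\in Y_j^+$ and $A$ contained in its last set.}
\end{equation}

A \emph{source} is the last set of a realized path of a given forward type that passes and whose last state has weight at most $4^{-k}$.

\begin{claim}\label{cl:merge}
The marks can be chosen so that every full trail $B_0,\dots,B_T$ has the following property for all but $O(\log^4N)$ windows $j$: every source of time $(j-1)s$ that is a subset of $B_{js}$ and lies in its band contains $B_0$.
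\end{claim}

\begin{proof}
Let $L=\lceil\log^4N\rceil$ and $q'=\lfloor q/\log N\rfloor$. Suppose that the property fails in $2L$ windows. Choose $L$ of them, no two consecutive, and in each an offending source $A_j$.

Let $j<j'$ be chosen windows. The set $A_{j'}$ does not contain $B_0$ and has a later time than $B_{js}$, so it is incomparable with $B_{js}$. Both sets lie below $B_T$, so by~\eqref{eq:chain} they have no common blue subset. As $A_j\subseteq B_{js}$, no two of the sets $A_j$ have a common blue subset.

Take a path that makes $A_j$ a source. Along a part of it of value $v$, the weight at the end is at least $p^v$ times the weight at the start. The value in $q'$ windows is at most $k/\log N$. So all states of the path in the $q'$ windows before $A_j$ have weight at most $4^{-k}p^{-k/\log N}\le2^{-k}$. Since the first state has weight $1$, the path covers these windows entirely. Its part in them is a passing trail of rare sets, all of which belong to $\T(B_{js})$.

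We take a union bound over such configurations; note that rare sets and the families $\T(B)$ do not depend on the marks. There are at most $3^N(N+1)^T\le4^N$ full trails and at most $q^L$ choices of windows. By Claim~\ref{cl:tails} and~\eqref{eq:chain}, each of the $L$ shorter trails can be chosen in at most $2^\ell(N+1)^T$ ways. Each of them stays in one band during at least $q'-g$ of its windows.

The corresponding events in~\eqref{eq:test} are independent, because different windows use different elements $y$, and different trails use different sets $A$. Since $q'w'=\Theta(N/\log^3N)$, the failure probability is at most
\[
4^N\Bigl(q\,2^\ell(N+1)^T(4/5)^{(q'-g)w'/2}\Bigr)^L=2^{-\Omega(N\log N)}.\qedhere
\]
\end{proof}

Fix such marks. Define $\psi$ on $Y^-$ by the mirror image of this step. Thus we use backward types and supersets of time $js$, we number the bands from the top, and we put $y\in Y_j^-$ in $\psi(B)$ if and only if $t(B)-\lambda_j^-(B)-\xi_y(B)\ge\tau_y$. The mirror images of sources are called \emph{sinks}. They satisfy the mirror image of Claim~\ref{cl:merge}.

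\textbf{Step 4: the map on $Y$.} Fix a window $j$, and call $B\in\F$ \emph{interior} if $(j-1)s<t(B)<js$. For an interior set $B$, consider the sources of time $(j-1)s$ that are subsets of $B$ and lie in its band. Let $\nu^+(B)$ be the number of minimal ones among them, or $2$ if that number is larger. If $\nu^+(B)=1$, the \emph{lower anchor} of $B$ is the largest set of $\F_{(j-1)s}$ between the minimal source and $B$; it exists by~\eqref{eq:chain}. Define $\nu^-(B)$ and the \emph{upper anchor} by the mirror image, using sinks of time $js$.

Let $r(B)$ be the least rule that is neither up-bad for the lower anchor nor down-bad for the upper anchor. An absent anchor imposes no condition, and such a rule exists by~\eqref{eq:bad}. Put
\[
\sigma(B)=5\band(B)+\nu^+(B)+2-\nu^-(B)<5g.
\]
Within a band, $\nu^+$ increases and $\nu^-$ decreases, so $\sigma$ is order-preserving on interior sets.

Suppose that $B\subseteq B'$ are interior and $\sigma(B)=\sigma(B')$. Then they have the same band, the same $\nu^+$ and the same $\nu^-$. If $\nu^+=1$, they have the same minimal source. By~\eqref{eq:chain}, every set of $\F_{(j-1)s}$ between this source and $B'$ is a subset of $B$, so the lower anchors agree. The upper anchors agree likewise. Hence $r(B)=r(B')$.

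For $y\in Y_j$, let $y\notin\psi(B)$ if $t(B)\le(j-1)s$, and let $y\in\psi(B)$ if $t(B)\ge js$. For interior $B$, we declare that
\begin{equation}\label{eq:psi}
y\in\psi(B)\iff t(B)+2\ell\sigma(B)+h_{y,r(B)}(B)\ge\theta_{y,r(B)}.
\end{equation}
This condition is preserved under passing to an interior superset. Indeed, either the rule stays the same, or $\sigma$ increases, and the gain of $2\ell$ outweighs the changes of at most $\rho$ in $h$ and $\ell$ in $\theta$. This completes the definition of the order-preserving map $\psi$.

\textbf{Step 5: the properties P1--P3.} Let $B_0,\dots,B_T$ be an obedient full trail. If $y\in Y_j$ lies in $B_i\setminus B_{i-1}$, then $\tau_y-12g\ell\le i\le\tau_y$ by~\eqref{eq:psi}. In particular, both sets are interior to window $j$. Suppose also that $\sigma(B_{i-1})=\sigma(B_i)=\sigma$, and let $r$ be the common rule of the two sets. Then
\begin{equation}\label{eq:cross}
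i-1+h_{y,r}(B_{i-1})<\theta_{y,r}-2\ell\sigma\le i+h_{y,r}(B_i).
\end{equation}

We now define $\pi$. Suppose that a step joins two interior sets of window $j$ with the same $\sigma$ and adds at most $q^{14}\sqrt N$ elements. Then we give it their common rule and $S=Y_j\cap(B_i\setminus B_{i-1})$. Every other step gets $S=\emptyset$ and an arbitrary rule. By~\eqref{eq:cross}, $\pi$ is realized.

In window $j$, the function $\sigma$ changes at fewer than $5g$ steps, each of which adds $O(g\ell w/s)$ elements of $Y_j$. Of the other steps, at most $\sqrt N/q^{14}$ add more than $q^{14}\sqrt N$ elements. By \eqref{eq:cross} and~\eqref{eq:spread}, each of these adds at most $q^{12}\sqrt N$ elements of $Y_j$. So only $O(g^2w/q+N/q^2)=o(w)$ elements of $Y_j$ lie in no set $S$. This proves P1.

For P2, discard the fewer than $g$ windows in which the trail changes its band, and the exceptional windows of Claim~\ref{cl:merge} and its mirror image. Let $j$ be any other window. Every source considered in Step~4 for an interior set $B_i$ lies between $B_0$ and $B_T$. By~\eqref{eq:chain}, these sources form a chain, and each is a subset of every interior $B_i$. The mirror image holds for sinks. So $\nu^+$ and $\nu^-$ are at most $1$ and are constant on the interior sets of the trail. Hence $\sigma$, the anchors and the rule $r$ are constant on them as well.

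Suppose that P2 fails for $j$. Since $\pi$ is realized and passes, $B_{(j-1)s}$ is a source. Thus the lower anchor $A$ exists, and $B_{(j-1)s}\subseteq A\subset B_{(j-1)s+1}$. Take the part of $\pi$ in window $j$, replace its first set by $A$, and give all its moves the rule $r$. This changes only moves with $S=\emptyset$, so we obtain a realized path of value at least $(1-\delta)w$. Moreover,
\[
0<U_x(B_{js})\le U_x(A)\le U_x(B_{(j-1)s})\le M\,U_x(B_{js}).
\]
So $r$ is up-bad for $A$, contrary to the choice of $r$. This proves P2, and P3 is its mirror image. Lemma~\ref{lem:main} follows, and with it Theorem~\ref{thm:upper}.\qed

\begin{remark}
The case $b\le a$ in the proof of Theorem~\ref{thm:upper} is excluded for every $c>1$. The gap between our two theorems thus comes entirely from the middle stage $a<b$, where Claim~\ref{cl:indep} gains a factor of about $N^{-1/2}$ per element and not $N^{-1}$. We do not know whether a diamond-free family can make use of such a stage.
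\end{remark}

\section{Lower bound: Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Following Axenovich and Winter~\cite{AWV}, we color blue one tree for each $k$-element set $Y$, with a branch for every ordering of $Y$. We keep the trees apart using only $o(n)$ elements.

Let $k=\lceil cn/\log n\rceil$ and $N=n+k$. Fix $C\subseteq[N]$ of size $\lfloor n/\sqrt{\log n}\rfloor$, and choose a uniformly random set $C_Y\subseteq C$ independently for each $Y\in\binom{[N]}k$. For $Y\ne Y'$, the size of $C_Y\setminus C_{Y'}$ is binomial with mean $|C|/4$, so it is at most $2k$ with probability $2^{-\Omega(|C|)}$. Since $\binom Nk=2^{o(|C|)}$, we can fix a choice with
\begin{equation}\label{eq:code}
|C_Y\setminus C_{Y'}|>2k\qquad\text{for all }Y\ne Y'.
\end{equation}

Let $b$ be the least integer with $\binom b{\lfloor b/2\rfloor}\ge k$. Then $kb=(c+o(1))n$. So for each $Y$ we can choose disjoint $b$-element sets $E_1,\dots,E_k$ outside $C\cup Y$, and distinct $\lfloor b/2\rfloor$-element subsets $E_{i,y}\subseteq E_i$ for $y\in Y$. For a sequence $\pi=(y_1,\dots,y_i)$ of distinct elements of $Y$, where $0\le i\le k$, put
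\[
A_{Y,\pi}=(C_Y\setminus Y)\cup E_{1,y_1}\cup\dots\cup E_{i,y_i},\qquad B_{Y,\pi}=A_{Y,\pi}\cup\{y_1,\dots,y_i\}.
\]
Color the sets $B_{Y,\pi}$ blue and all other sets red.

The intersection of $B_{Y,\pi}$ with $C$ lies between $C_Y\setminus Y$ and $C_Y\cup Y$. By~\eqref{eq:code}, blue sets with different $Y$ are therefore incomparable. For a fixed $Y$, we have $B_{Y,\pi}\subseteq B_{Y,\pi'}$ exactly when $\pi$ is an initial segment of $\pi'$. So the blue subsets of a blue set form a chain, and there is no blue induced diamond.

Suppose that there is a red induced copy of $\Q_n$. By a lemma of Axenovich and Walzer~\cite{AWa} (see also~\cite{AWV}), it is the image of an embedding $\varphi\colon2^X\to\Q_N$, where $X\subseteq[N]$ has size $n$ and $\varphi(A)\cap X=A$ for all $A\subseteq X$. Let $Y=[N]\setminus X$, so that every $A_{Y,\pi}$ is a subset of $X$.

Take a longest sequence $\pi$ with $B_{Y,\pi}\subseteq\varphi(A_{Y,\pi})$; the empty sequence has this property. The two sets have different colors and the same intersection with $X$. So $\varphi(A_{Y,\pi})$ contains some $y\in Y$ that does not occur in $\pi$. As $\varphi$ is order-preserving, appending $y$ to $\pi$ gives a longer sequence with the same property. This contradiction shows that $R(\Q_2,\Q_n)>n+k$.\qed

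\begin{thebibliography}{10}
\bibitem{AWa} M.~Axenovich and S.~Walzer, Boolean lattices: Ramsey properties and embeddings, \emph{Order} 34 (2017), 287--298.
\bibitem{AWV} M.~Axenovich and C.~Winter, Poset Ramsey numbers: large Boolean lattice versus a fixed poset, \emph{Combin. Probab. Comput.} 32 (2023), 638--653.
\bibitem{AWN} M.~Axenovich and C.~Winter, Poset Ramsey number $R(P,Q_n)$. II. N-shaped poset, \emph{Order} 41 (2024), 401--418.
\bibitem{AWdiag} M.~Axenovich and C.~Winter, Diagonal poset Ramsey numbers, \emph{Discrete Math.} 349 (2026), 114858.
\bibitem{Br} A.~Z.~Broder, On the resemblance and containment of documents, in \emph{Compression and Complexity of Sequences 1997}, IEEE, 21--29.
\bibitem{GHM} K.~Gajdzica, J.~Hodor and P.~Micek, Diagonal Boolean Ramsey numbers are superlinear, arXiv:2611.37436.
\bibitem{GMT} D.~Gr\'osz, A.~Methuku and C.~Tompkins, Ramsey numbers of Boolean lattices, \emph{Bull. Lond. Math. Soc.} 55 (2023), 914--932; arXiv:2104.02002.
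\bibitem{LT} L.~Lu and J.~C.~Thompson, Poset Ramsey numbers for Boolean lattices, \emph{Order} 39 (2022), 171--185.
\bibitem{Ta} M.~Talagrand, How much are increasing sets positively correlated?, \emph{Combinatorica} 16 (1996), 243--258.
\bibitem{W} C.~Winter, \emph{Ramsey numbers for partially ordered sets}, PhD thesis, Karlsruhe Institute of Technology, 2024; arXiv:2409.08819.
\end{thebibliography}
\end{document}
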